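# A short proof of Takaya's representability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takaya proved that a v-sheaf modification of a reduced excellent formal scheme is a formal scheme if it becomes a perfectoid formal scheme over a "good cover", an equivariant perfectoid tower. We give a short proof. We write down the structure sheaf of the model, lift functions from the special fibre by a Frobenius limit, and apply formal GAGA to their graph. For existence, the tower can be replaced by one split perfectoid cover. The finite type hypothesis turns out to be unnecessary.

## 1. Introduction

An *adic ring* is a ring $A$ complete for a finitely generated ideal $I\ni p$. We put $X_A=\operatorname{Spa}(A,A)^{\rm an}$. We call $A$ *perfectoid* if its underlying ring is perfectoid in the sense of [BMS]. A *perfectoid formal scheme* is locally the formal spectrum of such a ring.

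By a *modification* of $\operatorname{Spd}R$ we mean a thick prekimberlite $Y$, formally adic over $\operatorname{Spd}R$, whose structure map identifies $Y^{\rm an}$ with $X_R^\diamond$. These terms are recalled in §2, and good covers in §5. The main theorem of [Tak] is the following.

**Theorem A** ([Tak, Theorem 1]). *Let $R$ be a reduced excellent adic ring with a good cover $(R_\bullet,\Gamma_\bullet)$, and let $Y$ be a modification of $\operatorname{Spd}R$. Suppose that $Y^{\rm red}$ is perfectly of finite type over $R_{\rm red}$, and that $Y\times_{\operatorname{Spd}R}\operatorname{Spd}R_\infty$ is represented by a perfectoid formal scheme adic over $R_\infty$. Then $Y$ is represented by a unique proper formal $R$-scheme $\mathfrak Y$ that admits a maximal good cover and has $\mathfrak Y^{\rm an}=X_R$.*

Takaya's proof is the only one I know. It descends the perfectoid model through the whole tower, using:

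- a finiteness criterion for subrings of $\mathcal O^+$;
- a theory of geometric quotients of v-sheaves;
- continuous arc-descent and André's flatness lemma;
- a gluing argument based on uniqueness of models with maximal good covers.

The proof here uses none of these. It goes through the following new statement, which involves no tower, no group action and no finiteness assumption on $Y^{\rm red}$. The sheaf $\mathcal A_Y$, defined in §2, consists of integral analytic functions together with a reduction to $Y^{\rm red}$.

**Theorem B.** *Let $R$ be a reduced excellent adic ring and $Y$ a modification of $\operatorname{Spd}R$. Let $R\to R'$ be an adic map to a perfectoid adic ring, inducing $\pi:X'=X_{R'}\to X=X_R$. Assume:*

1. *$\operatorname{Spd}R'\to\operatorname{Spd}R$ is surjective.*
2. *$\mathcal O_X\to\pi_*\mathcal O_{X'}$ has an additive retraction $s$, continuous on each Tate rational subset.*
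3. *$Y\times_{\operatorname{Spd}R}\operatorname{Spd}R'$ is represented by a perfectoid formal scheme $\mathfrak Y'$ adic over $R'$.*

*Then $\mathfrak Y=(|Y^{\rm red}|,\mathcal A_Y)$ is a proper formal $R$-scheme that represents $Y$, and $\mathfrak Y^{\rm an}=X$. For each affine open $V\subset Y^{\rm red}$, the ring $\mathcal A_Y(V)$ is reduced, excellent and $I$-torsion free, and $\mathfrak Y|_V=\operatorname{Spf}\mathcal A_Y(V)$.*

In §5 we deduce all of Theorem A, without using its finite type hypothesis. No result of [Tak] is assumed. We do not revisit its applications to shtukas.

**Credits.** Describing a formal scheme by its analytic locus, perfect special fibre and specialization map is Lourenço's idea [SW, §18.4]. Condition (2) is a sheaf version of the sousperfectoid condition of [HK]. Lemma 2(b) is standard and is proved as in [Tak, §2.2]. Lemma 3 gives a shorter proof of results of [Tak, §4], modelled on the blow-up squares of [BS17]. In §5, the transfer of thickness and the localization of the axioms follow Takaya.

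## 2. Background and the structure sheaf

For an adic ring $A$, let $\bar A$ be the perfection of $A/I$, and let $A\langle1/f\rangle$ be the completion of $A[1/f]$. A *Tate rational subset* of $X_A$ is a set $\{|t_1|,\dots,|t_k|\le|g|\ne0\}$ with $(t_1,\dots,t_k)$ open and $g$ topologically nilpotent. These sets form a basis, stable under intersections and adic pullback.

All v-sheaves and maps lie over $\operatorname{Spd}\mathbb Z_p$, so we evaluate them on perfectoid spaces of any characteristic. A *geometric point* has source $\operatorname{Spa}(C,C^+)$, with $C$ algebraically closed and $C^+$ an open bounded valuation ring. Put $\tilde C^+=C^+/C^{\circ\circ}$, with fraction field $\tilde C$. Maps to $\operatorname{Spd}A$ are determined on geometric points, because functions on a perfectoid space are.

We use the following facts.

**(V1)** [Gle24, §§3–4; see also Gle26, §3.1]. A prekimberlite $Y$ is a small v-sheaf with closed diagonal. Its reduction $Z=Y^{\rm red}$ is a perfect scheme, and $Z^\diamond\subset Y$ is closed with complement $Y^{\rm an}$. Reduction commutes with limits and sends a formal scheme to the perfection of its reduced subscheme. Prekimberlites include the $\operatorname{Spd}A$ and are stable under fibre products. *Formally adic* over $\operatorname{Spd}R$ means $Z^\diamond=Y\times_{\operatorname{Spd}R}\operatorname{Spd}\bar R$.

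**(V2)** [Gle24, Proposition 4.14 and §4.4]. A geometric point $x$ of $Y$ has a reduction $\bar x:\operatorname{Spec}\tilde C^+\to Z$, functorial in $Y$ and in $(C,C^+)$. For a formal scheme it is reduction modulo $C^{\circ\circ}$. The image of the closed point defines a continuous map $\operatorname{sp}:|Y|\to|Z|$. *Thick* means $\operatorname{sp}(|Y^{\rm an}|)=|Z|$.

**(V3)** An adic map $A\to B$ induces a qcqs map $\operatorname{Spd}B\to\operatorname{Spd}A$ [Gle24, Lemma 2.26]. A qcqs map of small v-sheaves that is bijective on geometric points is an isomorphism [Sch, Lemma 12.5].

**Lemma 1.** *Two maps $\operatorname{Spec}D\to Y^{\rm red}$ from a valuation ring that agree generically are equal.*

*Proof.* We may assume that $k=\operatorname{Frac}D$ is algebraically closed. Let $C$ be a completed algebraic closure of $k((t))$, and let $C^+=D+C^{\circ\circ}$. The two maps give two $(C,C^+)$-points of $Y$ and are recovered as their reductions. These points agree on the dense subspace $\operatorname{Spa}(C,\mathcal O_C)$. They are equal because the diagonal of $Y$ is closed. ∎

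**Definition.** Let $Y$ be a prekimberlite with $Y^{\rm an}=X^\diamond$ for a given analytic adic space $X$. For $V\subset Y^{\rm red}$ open and $U=\operatorname{sp}^{-1}(V)\subset X$, put
$$
\mathcal A_Y(V)=\bigl\{(a,\alpha)\in\mathcal O^+(U)\times\mathcal O(V):\ a(x)\bmod C^{\circ\circ}=\alpha(\bar x)\text{ for all geometric points }x\text{ of }U\bigr\}.
$$

This is a sheaf of rings, functorial in the pair $(Y,X)$. The condition can be checked on rank one points, and after enlarging $C$. If $Y$ is thick, then $a$ determines $\alpha$. We then regard $\mathcal A_Y(V)$ as a subring of $\mathcal O^+(U)$ and write $\alpha=\bar a$.

We write $\mathcal A(Y)$ for the global sections. When $X_A$ is an adic space, there is a natural map $A\to\mathcal A(\operatorname{Spd}A)$.

## 3. Two lemmas on analytic loci

An adic completion of an excellent ring is excellent [KS], and it is reduced if the ring is [EGA, IV 7.8.3]. We also use the finiteness, formal functions and existence theorems for proper morphisms [EGA, III 3.2.1, 4.1.7, 5.1.8].

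**Lemma 2.** *Let $A$ be a Noetherian adic ring.*

*(a) Every closed adic subspace $U\subset X_A$ equals $X_{A/J}$, where $J=\ker(A\to\mathcal O(U))$.*

*(b) Suppose $A$ is reduced and excellent. Then $X_A$ is reduced, $A^+:=\mathcal O^+(X_A)$ is finite over $A$, and $X_S=X_A$ for every $A$-subalgebra $S\subset A^+$. For $f\in A$ we have $\mathcal O^+(\{|f|=1\})=A^+\langle1/f\rangle$.*

*Proof.* Write $I=(f_1,\dots,f_r)$. The blow-up $\mathrm{Bl}$ of $I$ has charts $A_i=A[I/f_i]\subset A[1/f_i]$. The space $X_A$ is covered by the sets $N_i=\{|f_1|,\dots,|f_r|\le|f_i|\ne0\}$, and $\mathcal O(N_i)=\hat A_i[1/f_i]$.

(a) On $N_i$, the subspace $U$ is cut out by an ideal $J_i$ [Hub, §1.4]. The ideals $J_i\cap\hat A_i$ glue on the completion of $\mathrm{Bl}$, since restriction to overlaps is flat and so preserves $f_i$-saturation. By the existence theorem they come from a coherent ideal on $\mathrm{Bl}$. Restrict this ideal to $\operatorname{Spec}A\setminus V(I)$ and extend it to an ideal $J_0\subset A$. Then $J_0\mathcal O(N_i)=J_i$. As $J_0\subset J$, also $J\mathcal O(N_i)=J_i$.

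(b) The rings $\hat A_i$ are reduced. The normalization $\mathrm{Bl}^+$ of $\mathrm{Bl}$ in $\operatorname{Spec}A\setminus V(I)$ is finite over $\mathrm{Bl}$ by excellence, hence proper over $A$. By the definition of rational localization, $\mathcal O^+(N_i)$ is the completion of its $i$-th chart. The same holds on overlaps, and after inverting $f$ and imposing $|f|=1$. The theorem on formal functions gives
$$\mathcal O^+(\{|f|=1\})=\Gamma(\mathrm{Bl}^+,\mathcal O)\langle1/f\rangle .$$
Taking $f=1$ shows that $A^+=\Gamma(\mathrm{Bl}^+,\mathcal O)$. This is finite over $A$ and agrees with $A$ outside $V(I)$. Hence $S$ gives the same scheme $\mathrm{Bl}^+$, and $X_S=X_A$. ∎

For a perfectoid ring $B=W(B^\flat)/\xi$ we use the following standard facts. "With roots" means "with a compatible system of $p$-power roots".

**(P1)** The functor $D\mapsto W(D)/\xi$ is an equivalence from $\xi$-complete perfect $B^\flat$-algebras to perfectoid $B$-algebras, inverse to tilting. The ring $W(D)$ is $\xi$-torsion free and $\xi$-complete [BS22, Theorem 3.10; ČS, Proposition 2.1.9].

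**(P2)** A finitely generated ideal $I\ni p$ is generated by finitely many elements with roots. The derived and classical $I$-completions of $B$ agree and are perfectoid. The $I$-completion of $B[1/f]$ is also perfectoid [BMS, Lemma 3.9; ČS, §2.1, especially Proposition 2.1.11(e)].

**(P3)** The ring $B$ is reduced. Suppose it is $f$-adically complete, for some $f\mid p$ with roots. Then $B/(f\text{-torsion})$ is $f$-adically complete, $B[1/f]$ is a perfectoid Tate ring, and $\sqrt{fB}\to B[1/f]^{\circ\circ}$ is bijective [ČS, §2.1.3; BMS, Lemma 3.21].

**(P4)** Given $g\in B$ and $m\ge1$, there is $h\in B$ with roots such that $|g-h|\le|p|\max(|h|,|p|^m)$ for every $p$-adically continuous valuation bounded by $1$ on $B$ [ČS, §2.3; Dos, Théorème 3.7].

**(P5)** Perfect algebras over a perfect ring are Tor-independent. Functions on perfect schemes descend along perfections of finite surjections of Noetherian schemes [BS17, Lemma 3.16 and Theorem 1.2].

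**Lemma 3.** *Let $B$ be a perfectoid adic ring.*

*(a) Tate rational subsets of $X_B$ are affinoid perfectoid. In particular, $X_B$ is a perfectoid space.*

*(b) The map $B\to\mathcal A(\operatorname{Spd}B)$ is bijective.*

*(c) If $\operatorname{Spf}B'$ is a perfectoid formal scheme adic over $B$, then the ring $B'$ is perfectoid.*

*Proof.* Choose generators $f_1,\dots,f_r$ of $I$ with roots. For $\sigma\subset\{1,\dots,r\}$, let $\Lambda_\sigma$ be the ring spanned over $\mathbb Z$ by the monomials $x^\nu$ with
$$\nu\in\mathbb Z[1/p]^r,\qquad \textstyle\sum_j\nu_j\ge0,\qquad \nu_j\ge0\text{ for }j\notin\sigma .$$
Let $\mathfrak m_\sigma$ be the ideal spanned by those with $\sum_j\nu_j>0$. The Čech complex
$$0\to\mathfrak m_\emptyset\to\prod_i\mathfrak m_{\{i\}}\to\prod_{i<j}\mathfrak m_{\{i,j\}}\to\cdots\tag{1}$$
is exact: in each multidegree some $\nu_j$ is positive, and that index gives a contraction.

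Map $\Lambda=\Lambda_\emptyset$ to $W(B^\flat)$ by $x_j\mapsto[f_j^\flat]$. Let $\Phi(M)$ be the derived $I$-completion of $B\otimes^L_\Lambda M$.

Suppose $M$ is $\Lambda_\sigma$ or $\Lambda_\sigma/\mathfrak m_\sigma$. Then $M$ is $p$-torsion free and $M/p$ is perfect. By (P5), the derived reduction of $W(B^\flat)\otimes^L_\Lambda M$ modulo $p$ is a perfect ring $D$. The derived $(p,\xi)$-completion of this tensor product is therefore $W(\hat D)$. By (P1) and (P2), $\Phi(M)$ is a perfectoid ring, equal to the classical completion of $B\otimes_\Lambda M$.

Put $B_\sigma=\Phi(\Lambda_\sigma)$, so that $B_\emptyset=B$. The ring $\Phi(\Lambda_\sigma/\mathfrak m_\sigma)=B_\sigma/(f_1^{1/p^\infty},\dots,f_r^{1/p^\infty})$ is perfectoid of characteristic $p$, hence perfect. Thus $\Phi(\mathfrak m_\sigma)=\sqrt{IB_\sigma}$ and $B/\sqrt I=\bar B$.

For $\sigma\ne\emptyset$, fix $i\in\sigma$ and let
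$$N_\sigma=\{|f_j|\le|f_k|\ne0\text{ for all }j\text{ and all }k\in\sigma\}.$$
Let $E$ be the quotient of $B\otimes_\Lambda\Lambda_\sigma$ by its $f_i$-power torsion. Rounding exponents down gives
$$f_i^rE\subset B[f_j/f_k:k\in\sigma]\subset E,$$
so $\mathcal O(N_\sigma)=\hat E[1/f_i]$. We have $IB_\sigma=f_iB_\sigma$. By (P3), both $\hat E$ and $B_\sigma/(f_i\text{-torsion})$ are the universal complete $f_i$-torsion free algebra over $B\otimes_\Lambda\Lambda_\sigma$, so they agree. By (P3) again, $N_\sigma$ is affinoid perfectoid and $\Phi(\mathfrak m_\sigma)=\mathcal O(N_\sigma)^{\circ\circ}$.

(a) Let $N$ be Tate rational with denominator $g$. Choose $m$ with $|f|^m\le|g|$ on $N$ for all $f\in I$, and choose $h$ by (P4). Then $|h|=|g|$ on $N$. The trivial valuations at open primes show that $h\in\sqrt I$. For $p^n\ge m$, the set $N$ is a rational subset of
$$\{|f_1|,\dots,|f_r|\le|h^{1/p^n}|\ne0\}.$$
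This set is affinoid perfectoid by the above, applied to the ideal of definition $(h^{1/p^n},f_1,\dots,f_r)$. Hence so is $N$.

(b) Applying $\Phi$ to (1) gives an exact sequence
$$0\to\sqrt I\to\prod_i\mathcal O(N_{\{i\}})^{\circ\circ}\to\prod_{i<j}\mathcal O(N_{\{i,j\}})^{\circ\circ}.$$
By quasicompactness, a function on $N_{\{i\}}$ that is topologically nilpotent at every point is topologically nilpotent. So $\sqrt I$ maps bijectively onto the kernel of $\mathcal A(\operatorname{Spd}B)\to\bar B$. Since $B/\sqrt I=\bar B$, this proves (b).

(c) Cover $\operatorname{Spf}B'$ by finitely many distinguished opens, each inside the formal spectrum of a perfectoid ring. By (P2), these opens and their intersections have perfectoid rings. Let $K$ be the Čech complex formed from the rings $W((-)^\flat)$. Then $K/\xi$ resolves $B'$, so $H^1(K)/\xi=0$. Derived Nakayama gives $H^1(K)=0$. Hence $B'=H^0(K)/\xi=W(D)/\xi$, where $D$ is the equalizer of the tilts. This $D$ is perfect and derived $\xi$-complete, so (P1) and (P2) apply. ∎

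## 4. Proof of Theorem B

Fix an affine open $V\subset Z=Y^{\rm red}$, and put
$$U=\operatorname{sp}^{-1}(V)\subset X,\qquad S=\mathcal A_Y(V)\subset\mathcal O^+(U).$$
Then $S$ is an $R$-algebra containing $I\mathcal O^+(U)$.

The part of $\mathfrak Y'$ above $V$ has affine reduction $V\otimes_{\bar R}\bar R'$, so it is affine [St, Tag 06AD]. By Lemma 3(c) it is $\operatorname{Spf}B$ with $B$ perfectoid. We have $X_B=\pi^{-1}(U)$, since these perfectoid spaces represent the same v-sheaf. As $\pi$ is surjective, $U$ is quasicompact.

### Step 1. Every $\alpha\in\mathcal O(V)$ has a power $\alpha^{p^k}$ that lifts to $S$

Lift the image of $\alpha$ in $\bar B$ to $a\in B$. We claim that, locally on $U$,
$$s(a^{p^k})-a^{p^k}\longrightarrow0\qquad(k\to\infty).\tag{2}$$
Granting this, the difference is topologically nilpotent on all of $X_B$ for large $k$. Since $X_B\to U$ is surjective, $s(a^{p^k})$ then lies in $S$ and reduces to $\alpha^{p^k}$.

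To prove (2), let $x\in U$ have completed residue field $K$. Let $C$ be a completed algebraic closure of $K$, and let $x_0:\operatorname{Spa}(C,\mathcal O_C)\to U$ be the resulting point. By (V2), $\alpha(\bar x_0)\in\tilde C$ is fixed by the absolute Galois group of $K$. This group surjects onto $\operatorname{Aut}(\tilde C/\tilde K)$, where $\tilde K$ is the residue field of $\mathcal O_K$. So $\alpha(\bar x_0)^q\in\tilde K$ for some power $q$ of $p$.

Choose a Tate rational neighbourhood $N\subset U$ of $x$, with denominator $g$, and $c\in\mathcal O(N)$ such that $c(x_0)$ reduces to $\alpha(\bar x_0)^q$. Then $h=a^q-c$ is topologically nilpotent at every point of $X'$ above a generization of $x$. The open set $\bigcup_n\{|h|^n\le|g|\}$ thus contains the intersection of the preimages of all neighbourhoods of $x$. By compactness of the constructible topology, we can shrink $N$ so that $h$ is topologically nilpotent on $N'=\pi^{-1}(N)$.

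Now $c\in\mathcal O^+(N')$, and the binomial theorem gives
$$a^{qp^k}-c^{p^k}\in(p,h)^{k+1}\mathcal O^+(N').$$
This tends to $0$. Applying $s$ shows that $s(a^{qp^k})-c^{p^k}\to0$ too. Subtracting gives (2).

### Step 2. Finitely many elements of $S$ give a closed embedding of $U$ in a ball

For finite $\Sigma\subset S$, put $P_\Sigma=R\langle T_b:b\in\Sigma\rangle$. Then $\mathbb B_\Sigma=X_{P_\Sigma}$ is a closed unit ball over $X$. The graph $G_\Sigma=\{T_b=b\}\cong U$ is a closed adic subspace of the quasicompact open $\mathbb B_\Sigma|_U$. We claim that some $G_\Sigma$ is closed in $\mathbb B_\Sigma$.

Let $E_\Sigma\subset X\setminus U$ be the projection of $\overline{G_\Sigma}\setminus\mathbb B_\Sigma|_U$. These sets decrease as $\Sigma$ grows and are closed in the constructible topology. If none is empty, they have a common point $x$. Choose a geometric point $(C,C^+)$ at $x$, and let $x_0$ be its rank one generization.

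Since $G_\Sigma$ is pro-constructible, its closure consists of specializations of its points. So for each $\Sigma$, the point $x$ lifts to a specialization of a point of $G_\Sigma$. In an analytic adic space, specialization does not change the completed residue field. Thus $x_0\in U$, and the inequalities $|T_b|\le1$ give
$$b(x_0)\in C^+\quad\text{for every }b\in S.$$
By Step 1, $\bar x_0^*:\mathcal O(V)\to\tilde C$ therefore lands in $\tilde C^+$. The resulting map $\operatorname{Spec}\tilde C^+\to V$ agrees generically with $\bar x$, so it equals $\bar x$ by Lemma 1. Hence $x\in U$, a contradiction.

Fix $\Sigma$ with $G_\Sigma$ closed. The ideal $(T_b-b)$ over $U$ and the unit ideal off $G_\Sigma$ glue. So $U$ is a closed adic subspace of $\mathbb B_\Sigma$.

### Step 3. The ringed space $(V,\mathcal A_Y)$ is $\operatorname{Spf}S$

Let $A$ be the image of $P_\Sigma\to\mathcal O(U)$. It is reduced and excellent, and $A\subset S\subset\mathcal O^+(U)$. Lemma 2(a) gives $U=X_A$. Lemma 2(b) then shows that $S$ is finite over $A$ and that $X_S=U$. So $S$ is complete, reduced, excellent, $I$-torsion free, and topologically of finite type over $R$.

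For $f\in S$, let $V_f=\{\bar f\ne0\}$. Its preimage in $U$ is $U_f=\{|f|=1\}$. Put $S^+=\mathcal O^+(U)$, so that $\mathcal O^+(U_f)=S^+\langle1/f\rangle$ by Lemma 2(b). Inside this ring we claim
$$\mathcal A_Y(V_f)=S\langle1/f\rangle.\tag{3}$$
Since $IS^+\subset S$, the right side is the sum of $I\mathcal O^+(U_f)$ and the image of $S[1/f]$. It is therefore contained in the left side.

Conversely, let $c\in\mathcal A_Y(V_f)$. After subtracting an element of $I\mathcal O^+(U_f)$ and multiplying by a power of $f$, we may assume that $c$ extends to $a\in S^+$ and $\bar c$ extends to $\alpha\in\mathcal O(V)$. Then $(fa,\bar f\alpha)\in S$. Indeed, the defining condition holds on $U_f$, and both of its sides vanish at rank one points outside $U_f$. This proves (3).

If $\bar f=0$, then (3) gives $S\langle1/f\rangle=0$, so $f\in\sqrt{IS}$. Together with Step 1, this shows $\bar S=\mathcal O(V)$. Now (3) says that $(V,\mathcal A_Y)=\operatorname{Spf}S$. Letting $V$ vary, we see that $\mathfrak Y$ is a formal scheme with $\mathfrak Y^{\rm an}=X$.

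### Step 4. The formal scheme $\mathfrak Y$ represents $Y$

Let $Y_V=\operatorname{sp}^{-1}(V)\subset Y$. By Step 3, we have functorial bijections
$$Y_V(C,C^+)=U(C,C^+)\sqcup V(C^+)=(\operatorname{Spd}S)(C,C^+).\tag{4}$$
Pullback along the surjection $\operatorname{Spd}B\to Y_V$ gives $S\to\mathcal A(\operatorname{Spd}B)=B$, by Lemma 3(b). The induced map $\psi:\operatorname{Spd}B\to\operatorname{Spd}S$ is compatible with (4). Its two pullbacks to $\operatorname{Spd}B\times_{Y_V}\operatorname{Spd}B$ thus agree on geometric points, so they are equal.

Hence $\psi$ descends to a map $Y_V\to\operatorname{Spd}S$ inducing (4). This map is quasicompact because $\psi$ is, and quasiseparated because $Y$ has closed diagonal. By (V3) it is an isomorphism. These isomorphisms glue as $V$ varies, since they are compatible on geometric points.

### Step 5. The formal scheme $\mathfrak Y$ is proper

By thickness, $Z$ is quasicompact, so $\mathfrak Y$ is topologically of finite type over $R$. We check the valuative criterion for $Z\to\operatorname{Spec}\bar R$. Uniqueness is Lemma 1.

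For existence, let $z\in Z$, and let $D$ be a valuation ring of $k(z)$ containing the image of $\bar R$. Write $z=\operatorname{sp}(x)$ with $x\in X(C,C^+)$. Then $k(z)$ embeds in the residue field $\kappa$ of $C^+$. Extend $D$ to a valuation ring $D'$ of $\kappa$. Its preimage $C^{++}\subset C^+$ is an open valuation ring of $C$ containing the image of $R$. So $x$ extends to a $(C,C^{++})$-point of $X$. The reduction of this point gives a centre for $D'$ on $Z$, and hence one for $D$. ∎

## 5. Proof of Theorem A

### Takaya's definitions

Let $R=R_0\to R_1\to\cdots$ be reduced finite $R$-algebras, with compatible actions of finite groups $1=\Gamma_0\twoheadleftarrow\Gamma_1\twoheadleftarrow\cdots$. Put $\Gamma^n_m=\ker(\Gamma_m\to\Gamma_n)$ and $X_n=X_{R_n}$. For $N\subset X_n$, write $N_m$ for its preimage in $X_m$.

These data form a *good cover* if the following hold for all $n$ and all Tate rational $N\subset X_n$.

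- **(quot)** The map $\operatorname{Spd}R_{n+1}\to\operatorname{Spd}R_n$ is surjective, and its nonempty fibres on geometric points are $\Gamma^n_{n+1}$-orbits. For $n\le m<\infty$, the map $\mathcal O(N)\to\mathcal O(N_m)$ is injective, and $\prod_{\gamma\in\Gamma^n_m}\gamma F\in\mathcal O(N)[T]$ for all $F\in\mathcal O(N_m)[T]$.
- **(perfd)** We have $\varprojlim\operatorname{Spd}R_n=\operatorname{Spd}R_\infty$ for a perfectoid $I$-adic $R$-algebra $R_\infty$.
- **(density)** The image of $\varinjlim_m\mathcal O(N_m)$ is dense in $\mathcal O(N_\infty)$.
- **(unifsec)** There are continuous $\mathcal O(N)$-linear retractions $s_n:\mathcal O(N_\infty)\to\mathcal O(N)$, functorial in $N$. Some open ideal $\mathcal J\subset\mathcal O^+(N_\infty)$ satisfies $s_m(\mathcal J)\subset\mathcal O^+(N_m)$ for all $m\ge n$.

By Lemma 3(b), the projection $\operatorname{Spd}R_\infty\to\operatorname{Spd}R_n$ comes from a unique $R$-algebra map, namely
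$$R_n\to\mathcal A(\operatorname{Spd}R_n)\to\mathcal A(\operatorname{Spd}R_\infty)=R_\infty .$$

The cover is *maximal* if $R_\infty$ is $I$-torsion free and $R_n=R_\infty\cap\mathcal O^+(X_n)$ inside $\mathcal O^+(X_\infty)$ for all $n$. A formal scheme *admits a maximal good cover* if it is locally the formal spectrum of a reduced excellent $I$-torsion free adic ring that has one.

### Existence

Put $Y_n=Y\times_{\operatorname{Spd}R}\operatorname{Spd}R_n$. This is a prekimberlite, formally adic over $\operatorname{Spd}R_n$, with analytic locus $X_n$ and reduction $Z_n=Z\otimes_{\bar R}\bar R_n$.

For $k$ algebraically closed, $Z_n(k)$ embeds in $Y_n(C,\mathcal O_C)$, with $C$ as in Lemma 1. So (quot) shows that $\Gamma^n_{n+1}$ acts transitively on the geometric fibres of $Z_{n+1}\to Z_n$. If $Y_n$ is thick, the stable subset $\operatorname{sp}(X_{n+1})\subset Z_{n+1}$ surjects onto $Z_n$, so it is all of $Z_{n+1}$. By induction every $Y_n$ is thick.

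The map $\operatorname{Spd}R_\infty\to\operatorname{Spd}R_n$ is surjective, because a sequential limit of affinoid perfectoid v-covers is a v-cover. The retractions $s_n$ are given on a basis, so they define a map of sheaves. Thus Theorem B applies to $Y_n$ and $R_n\to R_\infty$ for every $n$. The case $n=0$ gives $\mathfrak Y$.

### The model has a good cover

Fix an affine open $V\subset Z$. Let $V_n\subset Z_n$ and $U_n\subset X_n$ be its preimages, and put $S_n=\mathcal A_{Y_n}(V_n)$. Let $S_\infty$ be the perfectoid ring $B$ of §4.

By Theorem B, $X_{S_n}=U_n$ and $\operatorname{Spd}S_n=Y_V\times_{\operatorname{Spd}R}\operatorname{Spd}R_n$. These identifications respect transition maps and group actions, as one checks on geometric points. The reduced ring $S_n$ is topologically of finite type over $S_0$, and $\bar S_n$ is integral over $\bar S_0$. Hence $S_n$ is finite over $S_0$. Condition (perfd) and the first part of (quot) follow for $S_\bullet$ by base change.

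Tate rational subsets of $X_{S_n}$ are quasicompact opens of $X_n$. So it suffices to extend the remaining axioms for $R_\bullet$ to all quasicompact opens $N$. Injectivity, the norm condition and (unifsec) extend by taking a finite Tate rational cover.

For density, first let $N$ be Tate rational with denominator $g$. Given $a\in\mathcal O(N_\infty)$ and $e\ge0$, choose $c$ at a finite level with $a-c\in g^e\mathcal J$. For large $m$,
$$a-s_m(a)=(a-c)-s_m(a-c)\in g^e\mathcal O^+(N_\infty).$$
Thus $s_m(a)\to a$. This convergence passes to finite unions and implies (density). So $(S_\bullet,\Gamma_\bullet)$ is a good cover.

### The cover is maximal

Reduction commutes with limits, so $\bar S_\infty=\varinjlim\mathcal O(V_m)$. The maps $U_\infty\to U_m\to V_m$ are surjective. An element of $S_\infty$ that vanishes on $U_\infty$ therefore has zero reduction, and it is zero by Lemma 3(b). Hence $S_\infty\subset\mathcal O^+(U_\infty)$ is $I$-torsion free.

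Clearly $S_n\subset S_\infty\cap\mathcal O^+(U_n)$. Conversely, let $a$ lie in the intersection. Its reduction comes from $\mathcal O(V_m)$ for some $m\ge n$, so $a\in S_m$. If $m>n$, then $a$ is $\Gamma^{m-1}_m$-invariant, and so is $\bar a$ by thickness. Thus $\bar a$ is constant on the geometric fibres of $V_m\to V_{m-1}$. Its two pullbacks to the reduced scheme $V_m\times_{V_{m-1}}V_m$ agree, so it descends by (P5). This gives $a\in S_{m-1}$, and by descending induction $a\in S_n$.

### Uniqueness

Let $\mathfrak X$ be another model as in Theorem A. Then $|\mathfrak X|=|Z|$, and the natural map $\mathcal O_{\mathfrak X}\to\mathcal A_Y$ defines a morphism $\mathfrak Y\to\mathfrak X$ of models of $Y$.

Let $V=\operatorname{Spf}A\subset\mathfrak X$ have a maximal good cover $A_\bullet$. Pullback to $\mathcal A(\operatorname{Spd}A_\infty)=A_\infty$ gives
$$A\subset\mathcal A_Y(V)\subset A_\infty\cap\mathcal O^+(X_A)=A .$$
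So $\mathfrak Y\to\mathfrak X$ is an isomorphism. It is the only one over $R$: an $R$-automorphism of $\mathfrak Y$ is the identity on $X$, hence on $|Z|$ by thickness, and hence on $\mathcal A_Y\subset\operatorname{sp}_*\mathcal O_X^+$. ∎
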